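\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\br}[1]{\langle#1\rangle}

\title{Sets with the fewest subset sums modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balandraud proved that a set $A$ of $k$ residues modulo a prime $p$, disjoint
from $-A$, has at least $\min\{p,k(k+1)/2+1\}$ subset sums. We determine all
cases of equality. If $k\ge4$ and $k(k+1)/2+1<p$, then up to dilation and changes
of sign the only extremal set is $\{1,\dots,k\}$, with the single exception of
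$\{1,3,4,7,9,11\}$ modulo $23$. The proof uses the interpolation method of
K\'arolyi, Nagy, Petrov and Volkov to compare the unknown set with a progression.
Hermite interpolation carries the result over to finite abelian groups whose
order has no small prime divisor.
\end{abstract}

\section{Introduction}

The model for all inverse theorems modulo a prime is that of Vosper \cite{Vosper}:
apart from some degenerate cases, only arithmetic progressions attain the bound
in the Cauchy--Davenport theorem. The same question can be asked about the set
\[
\Sigma(A)=\Big\{\sum_{a\in B}a\ \Big|\ B\subseteq A\Big\}
\]
of subset sums, whose study in $\Z_p=\Z/p\Z$ was begun by Erd\H os and Heilbronn
\cite{EH} in 1964. Call $A$ \emph{asymmetric} if $A\cap(-A)=\emptyset$, and write
\[
k=|A|,\qquad N=\binom{k+1}{2}.
\]
Sharpening a theorem of Olson \cite{Olson}, Balandraud \cite{Bal1} proved that
\begin{equation}\label{bal}
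|\Sigma(A)|\ge\min\{p,N+1\}
\end{equation}
for every asymmetric $A\subseteq\Z_p$. The same work settled Selfridge's conjecture
on the largest zero-sum free subsets of $\Z_p$. The set $\{1,\dots,k\}$ attains
the bound. So does every set \emph{equivalent} to it, by which we mean a set
obtained from it by a dilation and by changing the signs of some elements.

For sets of $k\ge4$ positive integers, Nathanson \cite{Nathanson} showed in 1995
that only $\{d,2d,\dots,kd\}$ has as few as $N+1$ subset sums. Stability versions
were found recently by Carpenter, Defant and Kravitz \cite{CDK}; see also
\cite{Chen}. These results concern ordered groups. Modulo a prime, K\'arolyi
\cite{Karolyi} solved the inverse problem for sums of two distinct elements.
For large $p$, the structure of incomplete and of zero-sum free sets of nearly
maximum size is described in \cite{NSV,DP}. We refer to \cite{Bajnok} for a survey
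of such direct and inverse problems, and to \cite{Liu} for recent work on zero-sum
free sets in other groups. As far as we know, the cases of equality in (\ref{bal})
have not been determined. Our main result does this for all $k$ and $p$.

\begin{theorem}\label{main}
Let $A\subseteq\Z_p$ be an asymmetric set of $k\ge4$ elements, where $p>N+1$.
Then $|\Sigma(A)|=N+1$ if and only if $A$ is equivalent to $\{1,2,\dots,k\}$, or
$p=23$ and $A$ is equivalent to $\{1,3,4,7,9,11\}$.
\end{theorem}

The remaining cases are immediate. If $p\le N+1$ or $k\le2$, then every
asymmetric set gives equality in (\ref{bal}). If $k=3$ and $p>7$, then equality
holds exactly when $A$ is equivalent to a set of the form $\{a,b,a+b\}$.
The method is not confined to groups of prime order.

\begin{theorem}\label{groups}
Let $A$ be an asymmetric set of $k\ge4$ elements in a finite abelian group $H$.
Assume that every prime divisor of $|H|$ exceeds $\max\{N+1,23\}$. Then
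$|\Sigma(A)|\ge N+1$. Equality holds if and only if, up to changes of sign,
$A=\{d,2d,\dots,kd\}$ for some $d\in H$.
\end{theorem}

Our starting point is the following quantitative form of Alon's Combinatorial
Nullstellensatz \cite{Alon}, due to Laso\'n \cite{Lason} and to Karasev and
Petrov \cite{KP}.

\begin{lemma}\label{cf}
Let $C_1,\dots,C_k$ be subsets of a field with $|C_i|=d_i+1$, and put
$g_i(x)=\prod_{c\in C_i}(x-c)$. If $\deg P\le d_1+\dots+d_k$, then the coefficient
of $\prod x_i^{d_i}$ in $P$ equals
\[
\sum_{\bc\in C_1\times\dots\times C_k}\frac{P(\bc)}{g_1'(c_1)\cdots g_k'(c_k)}.
\]
\end{lemma}

K\'arolyi, Nagy, Petrov and Volkov \cite{KNPV} extended this formula to multisets
and made a method out of it. The coefficient depends neither on the grid nor on
the terms of lower order, so both may be replaced by ones built from an arithmetic
progression, for which the sum collapses. Balandraud \cite{Bal2} gave a second
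proof of (\ref{bal}) in this way. We apply the same replacement to polynomials
whose degree is too large for Lemma \ref{cf}. The sum then does depend on the
grid, but only through its first few symmetric functions. If an extremal set is
not a progression, the first symmetric function that distinguishes the two grids
forces a certain coefficient to vanish, and this coefficient does not involve
the set at all. The idea of recovering an extremal set from its symmetric
functions one at a time is K\'arolyi's \cite{Karolyi}.

Section 2 sets up the coefficient formula, and Section 3 carries out the
comparison of the two grids. In Section 4 we express the resulting coefficient
through operators on Schur's $Q$-functions. It is evaluated in Section 5, which
completes the proof of Theorem \ref{main}. In the last section, grids with
repeated points yield Theorem \ref{groups}.

\section{On the coefficient formula}

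From now on $k\ge3$, $p>N+1$ is a prime, and $\F$ is the algebraic closure of
$\Z_p$. In particular $p>2k+1$. For $\bx=(x_1,\dots,x_k)$ we write
\[
\sigma=x_1+\dots+x_k,\qquad \Delta(\bx)=\prod_{i<l}(x_l-x_i),\qquad
\Delta(\bx^2)=\prod_{i<l}(x_l^2-x_i^2).
\]
Let $g$ be a monic polynomial of degree $2k$ over a commutative ring. Put
\[
\tilde g(z)=z^{2k}g(1/z),\qquad 1/\tilde g(z)=\sum_{n\ge0}\gamma_nz^n.
\]
Let $\eta(f)$ be the coefficient of $x^{2k-1}$ in the remainder of $f(x)$ modulo
$g$. Thus $\eta(x^m)=0$ for $m<2k-1$, and $\eta(x^{2k-1+n})=\gamma_n$. Applying
$\eta$ in each variable we obtain the functional
\begin{equation}\label{expand}
\eta_g(P)=\sum_{n_1,\dots,n_k\ge0}\gamma_{n_1}\cdots\gamma_{n_k}
\Big[\prod_i x_i^{2k-1+n_i}\Big]P.
\end{equation}
Over $\F$, let $C$ be the multiset of roots of $g$, with multiplicities $\omega(c)$.
The remainder of $f$ is its Hermite interpolation polynomial on $C$. Hence there
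are constants $\kappa(c,m)$ such that
\begin{equation}\label{hermite}
\eta_g(P)=\sum_{\bc\in C^k}\ \sum_{m_i<\omega(c_i)}\ \prod_i\kappa(c_i,m_i)\,
\frac{\partial^{m_1+\dots+m_k}P}{\partial x_1^{m_1}\cdots\partial x_k^{m_k}}(\bc),
\end{equation}
where $\kappa(c,0)=1/g'(c)$ for a simple root $c$. When $\deg P\le k(2k-1)$, only
the first term of (\ref{expand}) is present, and we recover
\cite[Theorem 2.4]{KNPV} for this grid. We shall work with
\[
\br{P}_g=\eta_g\big(P\,\Delta(\bx)\Delta(\bx^2)\big).
\]
The degree of $\Delta(\bx)\Delta(\bx^2)$ is $k(2k-1)-N$. Therefore $\br P_g=0$ if
$\deg P<N$. If $\deg P=N$, then $\br P_g$ depends only on the leading form of $P$
and not on $g$, and we simply write $\br P$.

For $d\in\F$ let
\[
g_d(x)=\prod_{i=1}^k(x^2-i^2d^2),\qquad M_d(t)=\prod_{i=0}^N\big(t-(N-2i)d\big).
\]

\begin{lemma}\label{top}
$\br{\sigma^N}\ne0$.
\end{lemma}

\begin{proof}
Take $g=g_1$ and replace $\sigma^N$ by $\prod_{i=1}^N(\sigma-N+2i)$. A point of the
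grid at which $\Delta(\bx^2)\ne0$ is a signed permutation of $(1,\dots,k)$. The
new product vanishes there unless all signs are positive. So (\ref{hermite})
consists of $k!$ equal nonzero terms.
\end{proof}

Let $S(A)$ be the set of all signed sums $\sum_{a\in A}\pm a$. It is a translate
of $2\cdot\Sigma(A)$, so $|S(A)|=|\Sigma(A)|$. If $A\subseteq\F$ is asymmetric, put
\[
g_A(x)=\prod_{a\in A}(x^2-a^2),\qquad M(t)=\prod_{c\in S(A)}(t-c).
\]
Then $M(\sigma)\Delta(\bx^2)$ vanishes on the grid of $g=g_A$, whence
\begin{equation}\label{kill}
\br{M(\sigma)U}_g=0\qquad\text{for every polynomial }U.
\end{equation}
A monic $M$ that satisfies (\ref{kill}) has degree at least $N+1$, for otherwise
$U=\sigma^{N-\deg M}$ would contradict Lemma \ref{top}. This is the bound
(\ref{bal}).

Call an even monic polynomial $g\in\F[x]$ of degree $2k$ \emph{critical} if
(\ref{kill}) holds with some monic $M$ of degree $N+1$. Thus $g_A$ is critical
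when $|\Sigma(A)|=N+1$. Every $g_d$ is critical, with $M=M_d$; for $d=0$ this is
read off from (\ref{expand}). Most of the paper is devoted to the converse.

\begin{theorem}\label{alg}
Let $k\ge4$ and $(k,p)\notin\{(4,13),(5,17),(5,19),(6,23)\}$. Then every critical
polynomial equals $g_d$ for some $d\in\F$.
\end{theorem}

\section{A comparison of two grids}

Let $g$ be critical. Since $1^2+\dots+k^2=k(k+1)(2k+1)/6$ is nonzero in $\F$, we can
choose $d$ so that $g$ and $g_d$ have the same coefficient of $x^{2k-2}$. Suppose
that $g\ne g_d$, and write
\[
\deg(g-g_d)=2k-j,\qquad s=j-1.
\]
Then $s$ is odd and $3\le s\le2k-1$. We say that $g$ \emph{deviates at} $s$.
Consider the functional
\[
\Lambda(P)=\sum_{i=1}^k\Big[x_i^j\prod_lx_l^{2k-1}\Big]P\,\Delta(\bx)\Delta(\bx^2),
\]
which depends only on the homogeneous part of $P$ of degree $N+j$.

\begin{lemma}\label{compare}
Suppose that some critical polynomial deviates at $s$. If $U$ is homogeneous of
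degree $s$ and $\br{\sigma^{N-s}U}=0$, then $\Lambda(\sigma^{N+1}U)=0$.
\end{lemma}

\begin{proof}
The numbers $\gamma_n$ attached to $g$ and to $g_d$ agree for $n<j$, and for $n=j$
they differ by some $\beta\ne0$. By (\ref{expand}),
\begin{equation}\label{diff}
\br P_g=\br P_{g_d}+\beta\Lambda(P)\qquad\text{whenever }\deg P\le N+j.
\end{equation}
We first show that $\deg(M-M_d)\le N-s$. Otherwise this degree is $N+1-i$ with
$1\le i<j$, and (\ref{diff}) gives
\[
0=\br{M(\sigma)\sigma^{i-1}}_g=\br{M(\sigma)\sigma^{i-1}}_{g_d}
=\br{(M-M_d)(\sigma)\sigma^{i-1}}_{g_d}.
\]
The last expression is a nonzero multiple of $\br{\sigma^N}$, contrary to Lemma
\ref{top}. Now let $\mu$ be the coefficient of $t^{N-s}$ in $M-M_d$. Applying
(\ref{diff}) to $P=M(\sigma)U$, we get
\[
0=\br{(M-M_d)(\sigma)U}_{g_d}+\beta\Lambda(\sigma^{N+1}U)
=\mu\br{\sigma^{N-s}U}+\beta\Lambda(\sigma^{N+1}U).\qedhere
\]
\end{proof}

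The unknown polynomial has disappeared from the conclusion. It remains to find,
for each $s$, a polynomial $U$ that violates it. We need this for every prime
$p>N+1$, so we look for a $U$ whose coefficient $\Lambda(\sigma^{N+1}U)$ is
controlled by a product of small factors.

\section{A digression on $Q$-functions}

We recall some standard facts; see \cite[Section III.8]{Macdonald} and \cite{Jing}.
They hold over $\Z[1/2]$, hence over $\F$. Let $\Gamma=\bigoplus\Gamma_n$ be the
graded $\F$-algebra generated by $q_1,q_2,\dots$, with $\deg q_m=m$, subject to
$q(z)q(-z)=1$. Here $q(z)=\sum q_mz^m$, $q_0=1$, and $q_m=0$ for $m<0$. Define
$\pi_1=q_1,\pi_3,\pi_5,\dots$ by
\begin{equation}\label{newton}
zq'(z)q(-z)=\sum_{r\text{ odd}}\pi_rz^r.
\end{equation}
These are twice the usual power sums. In degrees less than $p$, the algebra
$\Gamma$ coincides with $\F[\pi_1,\pi_3,\dots]$, and $q(z)=\exp\sum\pi_rz^r/r$.

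Let $\sum_{i\ge0}z^{-i}\partial_i$ be the algebra homomorphism
$\Gamma\to\Gamma[z^{-1}]$ that sends $q(w)$ to $q(w)(z-w)/(z+w)$. Thus $\partial_0$
is the identity. The operators
\begin{equation}\label{psi}
\psi_m=\sum_{i\ge0}q_{m+i}\partial_i\qquad(m\in\Z)
\end{equation}
satisfy
\begin{equation}\label{cliff}
\psi_m\psi_n+\psi_n\psi_m=2(-1)^m\delta_{m,-n},\qquad
\psi_01=1,\qquad\psi_m1=0\quad(m<0).
\end{equation}
If $E$ denotes multiplication by $q_1/2$, then $[E,\psi_m]=\psi_{m+1}$. For a
sequence $\alpha$ of integers put $Q_\alpha=\psi_{\alpha_1}\cdots\psi_{\alpha_l}1$.
The $Q_\lambda$, where $\lambda$ runs over the partitions into distinct parts, form
a basis of $\Gamma$. They are orthogonal for the standard nondegenerate bilinear
form. For odd $r$, the adjoint $D_r$ of multiplication by $\pi_r/2$ satisfies
$D_r1=0$ and $[D_r,\psi_m]=\psi_{m-r}$.

Let $I$ be the ideal generated by the $q_m$ with $m>k$. Since (\ref{psi}) is
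unitriangular, $I=\sum_{m>k}\psi_m\Gamma$, and this is the span of the $Q_\lambda$
with $\lambda_1>k$. The graded algebra
\[
W=W^{(k)}=\Gamma/I
\]
therefore has a basis indexed by the subsets of $\{1,\dots,k\}$, and $W_n=0$ for
$n>N$.

\medskip
We need some operators that lower the degree. Let $r>0$, and let $y:\Z\to\F$
satisfy $y(r-m)=(-1)^{r+1}y(m)$. Then there is a unique operator $X$ on $\Gamma$
with
\[
X1=0,\qquad[X,\psi_m]=y(m)\psi_{m-r}.
\]
We say that $X$ has degree $-r$ and \emph{symbol} $y$. Indeed, the condition on $y$
says that $\psi_m\mapsto y(m)\psi_{m-r}$ extends to a derivation of the algebra
defined by the first relation in (\ref{cliff}). This derivation preserves the left
ideal generated by $\psi_0-1$ and the $\psi_m$ with $m<0$, and $\Gamma$ is the
quotient by that left ideal.

Put
\[
\varphi(m)=(k+m)(k+1-m),\qquad\varphi_s(m)=\varphi(m)\varphi(m-1)\cdots\varphi(m-s+1),
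\]
and define $y$ by $y(j/2)=0$ and $y(m+1)-y(m)=\varphi_s(m)$. Then
\[
\varphi(1-m)=\varphi(m),\qquad \varphi_s(s-m)=\varphi_s(m),\qquad y(j-m)=-y(m).
\]
Let $L$, $L_s$ and $Y$ be the operators of degrees $-1$, $-s$ and $-j$ with symbols
$\varphi$, $\varphi_s$ and $y$. An operator is determined by its value at $1$ and
its commutators with the $\psi_m$. Using $\varphi(1)=2N$ and
$\varphi(m+1)-\varphi(m)=-2m$, we find
\begin{equation}\label{comm}
[L,E]=N-2n\ \text{ on }\Gamma_n,\qquad[L,L_s]=0,\qquad[Y,E]=L_s.
\end{equation}
The first relation implies
\begin{equation}\label{string}
LE^mv=E^mLv+m(N-2n-m+1)E^{m-1}v\qquad(v\in\Gamma_n).
\end{equation}
Since $\varphi(k+1)=0$, we have $\varphi_s(m)=0$ for $k<m\le k+s$. Hence $L$ and
$L_s$ preserve $I$ and act on $W$. For the same reason,
\begin{equation}\label{flat}
y(k+1)=y(k+2)=\dots=y(k+j).
\end{equation}

The operators $E$ and $L$ make $W$ a graded $\mathfrak{sl}_2$-module with weights
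between $-N$ and $N$. The usual proof of complete reducibility applies, because it
divides only by nonzero integers of absolute value at most $N+1<p$. Thus $W$ is a
direct sum of \emph{strings}, with bases
\[
w,\ Ew,\ \dots,\ E^{N-2r}w,\qquad\text{where }w\in W_r,\quad Lw=0,\quad E^{N-2r+1}w=0.
\]
In particular, multiplication by $\pi_1$ is injective on $W_n$ for $2n<N$.

\medskip
\noindent\emph{Remark.} The algebra $W$ is the cohomology ring of the Lagrangian
Grassmannian. Its $\mathfrak{sl}_2$-action is the one behind the solution of the
Erd\H os--Moser problem by Stanley \cite{Stanley} and Proctor \cite{Proctor}.
For a cohomological view of the polynomial method see \cite{FN}. No geometry is
needed below.

\medskip
We now connect these operators with the coefficient formula. Write
$e(z)=\sum e_mz^m=\prod(1+x_iz)$. Given $U\in\Gamma_s$, express it as a polynomial
in $q_1,\dots,q_s$ of weighted degree $s$, and let $\widetilde U$ be the result of
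substituting $e_m$ for $q_m$.

\begin{lemma}\label{bridge}
There is a linear functional $\tau$ on $W_N$ such that $\tau(E^N1)\ne0$ and, for
every $U\in\Gamma_s$,
\[
\br{\sigma^{N-s}\widetilde U}=2^{N-s}\tau(E^{N-s}U),\qquad
y(k+1)\,\Lambda(\sigma^{N+1}\widetilde U)=2^N\sum_{i=0}^N\tau(E^{N-i}L_sE^iU).
\]
\end{lemma}

\begin{proof}
We change the grid once more. Over $R=\F[\varepsilon]/(\varepsilon^2)$ take
$g=x^{2k}-\varepsilon x^{2k-j}$. By (\ref{expand}), $\br P_g=\varepsilon\Lambda(P)$
if $P$ is homogeneous of degree $N+j$. Let $\mathfrak a$ be the ideal of symmetric
polynomials $P$ for which $P\Delta(\bx^2)$ lies in $(g(x_1),\dots,g(x_k))$. The
functional $\br\cdot_g$ vanishes on $\mathfrak a$.

Let $V$ be the even part of $R[x]/(g)$, a free module of rank $k$. The polynomial
$\Delta(\bx^2)$ represents a generator of its top exterior power. Multiplication by
$\prod(1-x_i^2z^2)$ acts on this generator as the determinant of $1-x^2z^2$ on $V$,
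which is $\tilde g(z)$. That is,
\[
e(z)e(-z)\equiv1-\varepsilon z^j\pmod{\mathfrak a}.
\]
Consequently $q(z)\mapsto e(z)(1+\varepsilon z^j/2)$ defines a homomorphism $\theta$
from $\Gamma$ to the symmetric polynomials modulo $\mathfrak a$. For $m>k$ we have
$\theta(q_m)-\frac\varepsilon2\theta(q_{m-j})=e_m=0$. By (\ref{psi}),
\begin{equation}\label{reduce}
\theta(\psi_mP)=\tfrac\varepsilon2\,\theta(\psi_{m-j}P)\qquad(m>k,\ P\in\Gamma).
\end{equation}

For $P\in\Gamma_N$ put $\tau(P)=\br{\theta P}_g$. The terms of $\theta P$ that
contain $\varepsilon$ have degree $N-j$ and do not contribute. Thus $\tau(P)\in\F$,
and by (\ref{reduce}) $\tau$ vanishes on $I\cap\Gamma_N$. Since $\theta(q_m)=e_m$ for
$m\le s$, the first identity follows. Also $\tau(E^N1)=2^{-N}\br{\sigma^N}\ne0$.

Let $\lambda$ be a partition of $N+j$ into distinct parts, so that $\lambda_1>k$, and
put $\lambda^-=(\lambda_1-j,\lambda_2,\dots)$. By (\ref{reduce}),
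$\br{\theta Q_\lambda}_g=\frac\varepsilon2\tau(Q_{\lambda^-})$. On the other hand,
$YQ_\lambda$ is a sum of terms in each of which one part is lowered by $j$. All
terms but the first lie in $\psi_{\lambda_1}\Gamma\subseteq I$, and so does the first
if $\lambda_1>k+j$. In view of (\ref{flat}),
$\tau(YQ_\lambda)=y(k+1)\tau(Q_{\lambda^-})$. By linearity,
\[
y(k+1)\br{\theta P}_g=\tfrac\varepsilon2\,\tau(YP)\qquad(P\in\Gamma_{N+j}).
\]
Take $P=2^{N+1}E^{N+1}U$, so that $\theta P=\sigma^{N+1}\widetilde U$. We have $YU=0$
because $s<j$. Therefore (\ref{comm}) gives $YE^{N+1}U=\sum_{i=0}^NE^{N-i}L_sE^iU$,
and the second identity follows.
\end{proof}

\section{Proof of the inverse theorem}

Theorem \ref{alg} will follow from the next two lemmas, whose conclusions
contradict each other.

\begin{lemma}\label{in}
Suppose that some critical polynomial deviates at $s$. If $0\le T<s$ and
$p>N+T+1$, then $\pi_s\in\pi_1^{T+1}W$.
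\end{lemma}

\begin{lemma}\label{out}
Let $k\ge4$, and let $s$ be odd with $3\le s\le2k-1$. Then
$\pi_s\notin\pi_1^{T+1}W$, where $T=0$ except in the following cases:
\[
\begin{array}{c|cccccccc}
(k,s)&(4,5)&(4,7)&(5,7)&(5,9)&(6,7)&(6,11)&(7,11)&(7,13)\\ \hline
T&2&4&2&4&1&2&1&1
\end{array}
\]
\end{lemma}

\subsection{The evaluation}

\begin{proof}[Proof of Lemma \ref{in}]
Let $U=E^tw$ be a nonzero element of $W_s$, where $Lw=0$ and $t\le T$. The string of
$w$ starts in degree $s-t\ge1$. Hence $2s-t\le N$ and $E^{N-s}U=0$. Apply Lemmas
\ref{compare} and \ref{bridge} to a representative of $U$ in $\Gamma_s$. They show
that the numbers
\[
c_i=\tau(E^{N-i}L_sE^iU)\qquad(0\le i\le N)
\]
add up to zero.

For $1\le i\le N$, the element $E^{N+1-i}L_sE^iU$ lies in $W_{N+1}=0$. Apply $L$ to
it, using (\ref{string}) twice together with $[L,L_s]=0$. We obtain
\[
i(N+1-i)\,c_i=(i+t)(N-2s+t+1-i)\,c_{i-1}.
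\]
It follows that
\[
\binom N{2s-t}c_i=\binom{i+t}t\binom{N-i}{2s-t}c_0,
\]
and the Chu--Vandermonde identity gives
\[
0=\binom N{2s-t}\sum_{i=0}^Nc_i=\binom{N+t+1}{2s+1}c_0.
\]
As $2s+1\le N+t+1<p$, we conclude that $c_0=0$. Now $L_sU\in W_0$ is a scalar and
$c_0=(L_sU)\,\tau(E^N1)$, so $L_sU=0$. The elements $U$ just considered span the
kernel of $L^{T+1}$ on $W_s$. Thus $L_s$ vanishes on that kernel.

To interpret this, identify $W$ with $I^\perp$, the span of the $Q_\lambda$ with
$\lambda_1\le k$. This space is invariant under $L$, $L_s$, $D_1$ and $D_s$. For
$|m|\le k$ put $\rho(m)=(k+m)!/(k-m)!$, and let $K$ be the invertible map on $I^\perp$
given by $KQ_\lambda=\prod\rho(\lambda_i)\,Q_\lambda$. Since $\rho(m)\rho(-m)=1$ and
$\rho(0)=1$, the relations (\ref{cliff}) show that the same formula holds for every
$Q_\alpha$ with entries in $[-k,k]$. Moreover $\rho(m)=\varphi(m)\rho(m-1)$, and
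$\psi_m$ annihilates $I^\perp$ for $m<-k$. Hence
\[
KL=D_1K,\qquad KL_s=D_sK.
\]
So every $v\in I^\perp\cap\Gamma_s$ with $D_1^{T+1}v=0$ satisfies $D_sv=0$. By
adjointness, every $v\in\Gamma_s$ orthogonal to $I+\pi_1^{T+1}\Gamma$ is orthogonal
to $\pi_s$. Therefore $\pi_s\in I+\pi_1^{T+1}\Gamma$.
\end{proof}

\subsection{The non-vanishing}

\begin{proof}[Proof of Lemma \ref{out}]
If $s\le k$, then $W_s=\Gamma_s$, and $\pi_s$ is not divisible by $\pi_1$. In general,
$W^{(m)}$ is a quotient of $W^{(k)}$ for $m\le k$, so it is enough to prove the
assertion in some $W^{(m)}$.

Let $s=2m-1\ge17$, so that $9\le m\le k$. By (\ref{newton}), $\pi_s=\pm q_mq_{m-1}$
in $W^{(m)}$. Suppose that $q_mq_{m-1}=\pi_1v$ with $v$ of degree $2m-2$. Then
$\pi_1v=0$ in $W^{(m-1)}=W^{(m)}/(q_m)$. As $2(2m-2)<\binom m2$, multiplication by
$\pi_1$ is injective on $W^{(m-1)}_{2m-2}$. Hence $v=q_mv'$, and
\[
q_m(q_{m-1}-\pi_1v')=0\qquad\text{in }W^{(m)}.
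\]
By (\ref{psi}), multiplication by $q_m$ sends $Q_\lambda$ to $Q_{(m,\lambda)}$ in
$W^{(m)}$, so it is injective on $W^{(m)}_{m-1}=\Gamma_{m-1}$. Thus $\pi_1$ divides
$q_{m-1}$ in $\Gamma$. This is false, because $m-1\ge8$ is a sum of odd numbers
greater than $1$, and every monomial of degree $m-1$ in the $\pi_r$ occurs in
$q_{m-1}$.

Only the twelve cases in the table below remain. Put $t_r=\pi_r/r$, so that
\[
q_n=\sum_{n_1+3n_3+\dots=n}\ \prod_r\frac{t_r^{n_r}}{n_r!}.
\]
Each row defines a linear functional on $\Gamma_s$ by its values on monomials.
Monomials that are not listed are sent to zero.
{\small
\[
\begin{array}{ccc|c|l}
k&s&T&t_s&\text{other monomials}\\ \hline
4&5&2&-1&t_1^2t_3\mapsto2\\
4&7&4&-3&t_1^4t_3\mapsto24,\ t_1^2t_5\mapsto-12,\ t_1t_3^2\mapsto16\\
5&7&2&1&t_1^2t_5\mapsto2,\ t_1t_3^2\mapsto-4\\
5&9&4&-3&t_1^4t_5\mapsto24,\ t_1^3t_3^2\mapsto-48,\ t_1^2t_7\mapsto12,\
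 t_1t_3t_5\mapsto-4,\ t_3^3\mapsto24\\
6&7&1&-1&t_1t_3^2\mapsto2\\
6&9&0&-1&t_3^3\mapsto6\\
6&11&2&-3&t_1^2t_3^3\mapsto24,\ t_1^2t_9\mapsto-4,\ t_1t_3t_7\mapsto-12,\
 t_1t_5^2\mapsto24,\ t_3^2t_5\mapsto6\\
7&11&1&1&t_1t_3t_7\mapsto2,\ t_1t_5^2\mapsto-4,\ t_3^2t_5\mapsto-2\\
7&13&1&3&t_1t_3^4\mapsto96,\ t_1t_3t_9\mapsto-16,\ t_1t_5t_7\mapsto12,\
 t_3t_5^2\mapsto-12,\ t_3^2t_7\mapsto6\\
8&11&0&-1&t_3^2t_5\mapsto2\\
8&13&0&1&t_3^2t_7\mapsto2,\ t_3t_5^2\mapsto-4\\
8&15&0&-1&t_3^5\mapsto120,\ t_3^2t_9\mapsto-20,\ t_3t_5t_7\mapsto15,\ t_5^3\mapsto-30
\end{array}
\]}%
Each functional is nonzero at $t_s$ and vanishes on the multiples of $t_1^{T+1}$.
Substitution shows that it also vanishes on every product of degree $s$ of a
monomial and some $q_n$ with $n>k$. At most five such products in any row are not
divisible by $t_1^{T+1}$. In the last row, for example, they are, modulo $t_1$,
\begin{gather*}
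t_3^2q_9=t_3^2t_9+\tfrac16t_3^5,\qquad t_5q_{10}=t_3t_5t_7+\tfrac12t_5^3,\qquad
t_3q_{12}=t_3^2t_9+t_3t_5t_7+\tfrac1{24}t_3^5,\\
q_{15}=t_{15}+\tfrac12t_3^2t_9+t_3t_5t_7+\tfrac16t_5^3+\tfrac1{120}t_3^5.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
By the two lemmas, a critical polynomial cannot deviate at $s$ if $p>N+T+1$, where
$T$ is as in Lemma \ref{out}. For $k\ge8$ this is our standing assumption. For
$k=4,5,6,7$ it holds for all $s$ once $p$ exceeds $15,20,24,30$, respectively.
Since $p$ is a prime greater than $11,16,22,29$, respectively, only the four
excluded pairs are left.
\end{proof}

\subsection{Four small cases}

If $|\Sigma(A)|=N+1$, then $g_A$ is critical, and $g_A=g_d$ means that $A$ is
equivalent to $\{1,\dots,k\}$. To finish the proof of Theorem \ref{main} we examine
the four excluded pairs.

\medskip\noindent\emph{The case $k=4$, $p=13$.}
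There are three equivalence classes, represented by $\{1,2,3,4\}$, $\{2,3,4,6\}$ and
$\{1,2,4,5\}$. They have $11$, $12$ and $13$ subset sums.

\medskip\noindent\emph{The case $k=5$, $p=17$.}
Since $S(A)=-S(A)$, the equality $|S(A)|=16$ forces $0\notin S(A)$. The cyclic group
$\Z_{17}^*/\{\pm1\}$ acts freely on its $56$ five-element subsets, so there are seven
classes. Besides $\{1,\dots,5\}$ they are represented by
\begin{gather*}
\{2,4,-5,6,-7\},\quad\{2,-4,5,6,8\},\quad\{2,5,-6,7,-8\},\\
\{4,5,6,-7,-8\},\quad\{2,-3,5,6,7\},\quad\{2,3,-4,6,-7\},
\end{gather*}
and each of these sets has sum zero.

\medskip\noindent\emph{The case $k=5$, $p=19$.}
By Lemmas \ref{in} and \ref{out}, $g_A$ can deviate only at $s=9$. Then $g_A-g_d$ is a
nonzero constant, where $d^2\in\Z_{19}$. We have $d\ne0$, because $u\mapsto u^5$ is
injective on $\Z_{19}$. So $\prod_{i=1}^5(u-i^2)$ takes the same nonzero value at the
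five points $u=a^2/d^2$, $a\in A$. These points are either all squares or all
non-squares. Only four nonzero squares are not roots of the product. At the
non-squares $2,3,8,10,12,13,14,15,18$ its values are $5,12,11,15,10,10,12,6,13$.
Both alternatives are impossible.

\medskip\noindent\emph{The case $k=6$, $p=23$.}
Here $g_A$ cannot deviate at $s=3$ or $s=5$. Hence the first three power sums of the
$a^2$ agree with those of the $i^2D$, where $D=d^2\in\Z_{23}$. Let $B$ consist of the
five nonzero squares that are not of the form $a^2$ with $a\in A$. Then
\[
\sum_{u\in B}u=D,\qquad\sum_{u\in B}u^2=2D^2,\qquad\sum_{u\in B}u^3=12D^3.
\]
After a dilation, $D\in\{0,1,-1\}$. The set $\{1,2,3,4,6,8,9,12,13,16,18\}$ of nonzero
squares has $22$, $19$ and $21$ five-element subsets with these sums, in accordance
with $22+11(19+21)=\binom{11}5$. Inspection of these subsets shows that the second
equation holds only for
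\[
\{3,6,8,12,18\}\quad(D=1),\qquad\{3,4,9,13,16\},\ \{2,4,8,13,18\}\quad(D=-1).
\]
The sums of cubes are $12$, $6$ and $11$, so the middle set is excluded. The other two
correspond to $\{1,\dots,6\}$ and $\{1,3,4,7,9,11\}$, which are inequivalent because
$-1$ is not a square. The subset sums of the latter, as integers, lie between $0$ and
$35$ and omit $6$ and $29$. So it has at most $22$ subset sums modulo $23$, and
exactly $22$ by (\ref{bal}). This completes the proof of Theorem \ref{main}.\qed

\medskip
A zero-sum free set is asymmetric, so for $p>N+1$ it has at least $N$ nonempty subset
sums. We can now list the extremal ones.

\begin{corollary}
Let $k\ge4$, $p>N+1$ and $(k,p)\ne(6,23)$. The zero-sum free $k$-subsets of $\Z_p$
with exactly $N$ nonempty subset sums are the dilates of $\{1,2,3,\dots,k\}$,
$\{-1,2,3,\dots,k\}$ and $\{1,-2,3,\dots,k\}$.
\end{corollary}

\begin{proof}
The three sets have the stated properties. Conversely, by Theorem \ref{main} we may
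assume that $A$ contains one of $\pm i$ for each $1\le i\le k$, and that $3\in A$. If
$1\in A$, then $i=(i-1)+1$ shows inductively that $i\in A$ for all $i\ge4$. If
$-1\in A$, then $2\in A$, and the relations $4=2+3-1$ and $i=(i-2)+2$ for $i\ge5$ lead
to the same conclusion.
\end{proof}

\section{An extension to abelian groups}

As in \cite{Karolyi,DuPan}, we pass to a quotient of prime order. The image of $A$
may then contain zeros and repetitions. Theorem \ref{alg} allows multiple roots, so
we only need a version of (\ref{kill}) that takes them into account.

Let $c_1,\dots,c_r$ be the elements of an asymmetric subset of $\Z_p$, let
$k=k_0+\dots+k_r$, and put
\begin{equation}\label{multi}
g(x)=x^{2k_0}\prod_{i=1}^r(x^2-c_i^2)^{k_i}.
\end{equation}
For $\bh=(h_1,\dots,h_r)$ with $0\le h_i\le k_i$ write
\[
c(\bh)=\sum_{i=1}^r(2h_i-k_i)c_i,\qquad
\nu(\bh)=1+\binom{k_0+1}2+\sum_{i=1}^rh_i(k_i-h_i).
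\]

\begin{lemma}\label{mult}
The least common multiple $M$ of the polynomials $(t-c(\bh))^{\nu(\bh)}$ satisfies
\textup{(\ref{kill})}.
\end{lemma}

\begin{proof}
Fix a point $(b_1,\dots,b_k)$ of the grid and put $\xi_l=x_l-b_l$. By
(\ref{hermite}), it is enough to show that $M(\sigma)\Delta(\bx^2)$ lies in the ideal
$J$ generated by the powers $\xi_l^{\omega(b_l)}$.

Let $\Delta_0$ be the Vandermonde product of the $\xi_l^2$ with $b_l=0$. For $i\ge1$,
let $\Delta_i$ be the Vandermonde product of the $\xi_l$ with $b_l=c_i$ together with
the $-\xi_l$ with $b_l=-c_i$. Then $\Delta_0\cdots\Delta_r$ divides $\Delta(\bx^2)$.
If some $\Delta_i$ involves more than $k_i$ variables, then it lies in $J$. So we may
assume that each $\Delta_i$ involves exactly $k_i$ variables. Let $h_i$ be the number
of coordinates equal to $c_i$. Then $M(\sigma)\Delta(\bx^2)$ is divisible by
\[
(\xi_1+\dots+\xi_k)^{\nu(\bh)}\Delta_0\cdots\Delta_r.
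\]
This form has degree $\nu(\bh)+k_0(k_0-1)+\sum_{i\ge1}\binom{k_i}2$. It is
antisymmetric in any two variables with the same $b_l$, so these have different
exponents in each of its monomials. Such a monomial, if it lies outside $J$, has
degree at most
\[
\binom{k_0}2+k_0^2+\sum_{i=1}^r\left(\binom{h_i}2+\binom{k_i-h_i}2+2h_i(k_i-h_i)\right).
\]
This is one less than the degree of the form, which therefore lies in $J$.
\end{proof}

Let $p(H)$ be the least prime divisor of $|H|$, and let $h^\wedge B$ be the set of
sums of $h$ distinct elements of $B$. We use two known estimates for nonempty subsets
of $H$:
\[
|X_1+\dots+X_n|\ge\min\Big\{p(H),\sum|X_i|-n+1\Big\},\qquad
|h^\wedge B|\ge\min\{p(H),h(|B|-h)+1\}.
\]
The first follows from Kneser's theorem. The second is the theorem of Dias da Silva
and Hamidoune \cite{DH}, extended to finite abelian groups by Du and Pan \cite{DuPan}.

\begin{proof}[Proof of Theorem \ref{groups}]
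We first prove by induction on $k$ that $|S(A)|\ge N+1$ whenever $p(H)>N+1$. This is
clear for $k\le2$. For $k\ge3$, choose a homomorphism $\phi$ from the subgroup
generated by $A$ onto some $\Z_p$; then $p\ge p(H)$. After changes of sign,
$A=A_0\cup\dots\cup A_r$, where $\phi$ vanishes on $A_0$ and equals $c_i$ on $A_i$,
with the $c_i$ as above. Put $k_i=|A_i|$, and note that $k_0<k$.

Consider the signed sums of $A$ in which exactly $h_i$ elements of $A_i$ have a plus
sign, for $1\le i\le r$. They form a translate of
\[
S(A_0)+2\cdot h_1^\wedge A_1+\dots+2\cdot h_r^\wedge A_r,
\]
and $\phi$ maps all of them to $c(\bh)$. Since $\nu(\bh)\le N+1<p(H)$, the induction
hypothesis and the two estimates show that there are at least $\nu(\bh)$ of them.
Summing over the fibres of $\phi$, and using Lemmas \ref{mult} and \ref{top}, we obtain
\[
|S(A)|\ge\deg M\ge N+1.
\]

Suppose now that equality holds, $k\ge4$ and $p(H)>23$. Then the polynomial
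(\ref{multi}) is critical, so it equals $g_d$ by Theorem \ref{alg}, and $d\ne0$ because
$k_0<k$. After changes of sign, $A=\{a_1,\dots,a_k\}$ with $\phi(a_i)=id$. The image of
$\Sigma(A)$ has $N+1$ elements, so $\phi$ is injective on $\Sigma(A)$. It follows that
\[
a_{i+1}=a_i+a_1\quad(2\le i<k),\qquad a_2+a_3=a_1+a_4.
\]
These relations give $a_2=2a_1$, and then $a_i=ia_1$ for all $i$. Conversely, such a
set has at most $N+1$ subset sums.
\end{proof}

\end{document}
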